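\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\GeV}{~{\rm GeV}}

\begin{document}

\begin{center}
{\LARGE\bf Resonant Leptogenesis below the GeV Scale}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf ABSTRACT}
\noindent
{\small Resonant leptogenesis with initially thermalized heavy Majorana
neutrinos has so far been found to work only for masses $m_N\geq 1.7$~GeV.
The limit is attributed to the factor $m_N^2/T^2$ in their departure from
equilibrium. We show that this factor can be absent from the baryon
asymmetry altogether. The non-conformal equation of state of the Standard
Model displaces even massless singlets from equilibrium, and
lepton-number-conserving flavour effects turn the displacement into a baryon
asymmetry. For a class of seesaw models we obtain the attractor of the
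density-matrix equations in closed form. It depends neither on the size of
the thermal rates nor on the thermal masses. We solve analytically for the
approach to this attractor across the electroweak crossover. Three heavy
neutrinos of mass 0.5~GeV then account for the observed asymmetry and the
oscillation data, for either mass ordering and any Dirac phase. With four
heavy neutrinos, the asymmetry at sphaleron freeze-out becomes independent
of $m_N$ at small $m_N$.}

\section{Introduction}

Measurements of the cosmic microwave background fix the Baryon Asymmetry in
the Universe (BAU), normalized to the entropy density $s$, at~\cite{Planck}
\begin{equation}\label{obs}
Y_B\equiv n_B/s\simeq 8.7\times10^{-11}.
\end{equation}
Leptogenesis~\cite{FY} traces this number to the heavy Majorana neutrinos
$N_i$ of the seesaw mechanism. A hierarchical spectrum generically requires
masses above $10^9$~GeV~\cite{DI}. For nearly degenerate $N_i$, however, CP
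violation is resonantly enhanced~\cite{APRD}. Pilaftsis and
Underwood~\cite{PU} showed that such {\em resonant leptogenesis} is
compatible with neutrino data for masses $m_N$ of 0.5--1~TeV. In their
scenario the $N_i$ stay close to equilibrium, and the BAU is set by an
attractor of the Boltzmann Equations (BEs).

The question of how light the $N_i$ can be, if they start in thermal
equilibrium, has since been studied repeatedly. Flavour effects brought the
scale down to the electroweak one~\cite{PU2}. From thermal Higgs decays,
Hambye and Teresi obtained the bound $m_N>2$~GeV~\cite{HT}. Later analyses
with two heavy neutrinos found $m_N\gtrsim5$~GeV~\cite{KST,GMP}. The lowest
mass known to us is
\begin{equation}\label{record}
m_N\simeq1.7\GeV,
\end{equation}
found by Drewes, Georis and Klari\'c in a scan with three heavy
neutrinos~\cite{DGK}. In these studies the $N_i$ leave equilibrium because
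of their mass, by an amount proportional to $m_N^2/T^2$. Smaller masses are
possible in freeze-in leptogenesis~\cite{ARS,AS}, which relies on the $N_i$
being absent initially. The mechanism recently proposed in~\cite{LP} is also
of freeze-in type.

There is a second way of leaving equilibrium, since the number $g_s$ of
entropy degrees of freedom of the Standard Model (SM) varies with
temperature. This effect is contained in the equations of Ghiglieri and
Laine~\cite{GL}. Its importance for $m_N<100$~GeV was pointed out by
da~Silva, Karamitros, McKelvey and Pilaftsis~\cite{SKMP,KMP}, whose work is
the closest to ours. Their analyses concern masses of tens of GeV and above,
and their CP-violating source is a heavy-neutrino decay rate, which vanishes
with $m_N$.

In this paper we combine the variation of $g_s$ with the
lepton-number-conserving flavour effects known from~\cite{ARS,AS}. Neither
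ingredient requires a mass insertion. Our main result is the
formula~(\ref{main}) for the resulting BAU. In the mass range
of~(\ref{record}), its source is about 600 times larger than the one due to
$m_N$. We use it to construct a model that works with three initially
thermalized neutrinos of mass 0.5~GeV. What stops this model at the kaon
mass is laboratory searches.

Our treatment is analytic. We start from the standard transport equations,
take the thermal rates from the literature and use a mean-field equation of
state. All numbers follow from the displayed formulae.

Section~2 defines the model and fits it to the neutrino data. Section~3
derives the stationary asymmetry, with full momentum dependence. In
Section~4 we solve the momentum-averaged BEs, show that the stationary value
is reached before the sphalerons decouple, and give examples. We conclude in
Section~5. Appendix~A bounds the memory of early times, and Appendix~B treats
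lepton-number-violating reactions.

\section{Sub-GeV Heavy-Neutrino Model and\\ Neutrino Data}

We add $n_R$ singlet neutrinos to the SM, with the interactions
\begin{equation}
-{\cal L}=\big(h_{\alpha i}\,\bar L_\alpha\tilde\Phi P_RN_i+{\rm H.c.}\big)
+\tfrac12\,M_{ij}\bar N_iN_j ,
\end{equation}
where $\alpha=e,\mu,\tau$ and $M$ is real and symmetric. The light-neutrino
mass matrix is $m^\nu=-v^2hM^{-1}h^T$, with $v=174$~GeV.

Let $X_{ij}=\delta_{|i-j|,1}$ and $R_{ij}=\delta_{i+j,n_R+1}$, and let $W$
be a unitary matrix with $W^TW=R$. We consider the models
\begin{equation}\label{chain}
M^2=W\,(m_N^2+A\,X)\,W^\dagger,\qquad hW=(f,\,g,\,\dots),\qquad
f^\dagger g=0,
\end{equation}
with $0<A\ll m_N^2$. The matrix $M^2$ is real, because $W^*=WR$ and $RXR=X$.
Here $f$ and $g$ are columns in lepton-flavour space. We take
$\varepsilon\equiv|g|/|f|\ll1$, and the remaining columns smaller still.
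This is the pattern of an approximately conserved lepton number~\cite{KS}.

In the basis defined by $W$ the singlets form a chain. Its first site
couples strongly to the plasma, and the mass splitting $A$ links
neighbouring sites. We will need the flavour fractions and one CP-odd
quantity,
\begin{equation}\label{defI}
p_\alpha=\frac{|f_\alpha|^2}{|f|^2},\qquad
{\cal I}=\sum_\alpha\im\frac{g_\alpha}{f_\alpha}.
\end{equation}
An invariant with the same flavour weighting governs overdamped
freeze-in~\cite{HLRS}.

For $n_R=3$ we may choose
\begin{equation}\label{W3}
W=\frac12\begin{pmatrix}1&\sqrt2&1\\ i\sqrt2&0&-i\sqrt2\\
1&-\sqrt2&1\end{pmatrix},\qquad
M^2=m_N^2+\sqrt2A\;{\rm diag}(1,0,-1).
\end{equation}
Writing $hW=(f,g,u)$, we obtain
\begin{equation}\label{mnu}
m^\nu=-\frac{v^2}{m_N}\,\big(fu^T+uf^T+gg^T\big).
\end{equation}
The omitted terms are of order $v^2|f||g|A/m_N^3$, which is $10^{-6}$~eV in
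our examples.

We take the lightest neutrino to be massless, so that
$-m^\nu=\sum_im_iU_iU_i^T$ involves two columns $U_i$ of the lepton mixing
matrix. Call the remaining column $w$. Choose any unit vector
$\hat f\perp w$, complete it to an orthonormal basis $(\hat f,\hat g,w)$,
and expand
\begin{equation}
-m^\nu=m_{ff}\,\hat f\hat f^T+m_{fg}\,(\hat f\hat g^T+\hat g\hat f^T)
+m_{gg}\,\hat g\hat g^T .
\end{equation}
We fix the phase of $\hat g$ by $m_{gg}>0$. For every $|f|$,
eq.~(\ref{mnu}) is then solved by
\begin{equation}\label{fit}
f=|f|\hat f,\qquad g=\frac{\sqrt{m_Nm_{gg}}}{v}\,\hat g,\qquad
u=\frac{m_N}{v^2|f|}\Big(\frac{m_{ff}}2\hat f+m_{fg}\,\hat g\Big).
\end{equation}
Note that $|u|={\cal O}(\varepsilon^2|f|)$.

In the examples, one flavour $d$ has $p_d=3/5$ and the other two have
$p_\alpha=1/5$. We take $d=\tau$ for normal and $d=e$ for inverted ordering.
Phases with $w^\dagger\hat f=0$ exist if the three lengths
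$|w_\alpha|\sqrt{p_\alpha}$ form a triangle. We use
$\sin^2\theta_{12}=0.307$, $\sin^2\theta_{13}=0.022$ and
$0.4\leq\sin^2\theta_{23}\leq0.6$~\cite{NuFIT}, and leave the Dirac phase
arbitrary. For normal ordering, $|w_e|=0.823$ and
$0.254\leq|w_\tau|\leq0.508$. For inverted ordering, $|w_e|=0.148$ and
$\big||w_\mu|-|w_\tau|\big|\leq0.15$. The triangle inequalities hold
throughout both ranges.

Orthogonality gives $\sum_\alpha\hat g_\alpha/\hat f_\alpha
=\sum_\alpha\hat f^*_\alpha\hat g_\alpha/p_\alpha
=-\frac{10}3\hat f_d^*\hat g_d$, and completeness gives
$|\hat g_d|^2=\frac25-|w_d|^2$. Hence
\begin{equation}\label{Ival}
{\cal I}=\frac{\sqrt{m_N\,m_{\rm CP}}}{v|f|}\,\sin\theta,\qquad
m_{\rm CP}=\frac{20}{3}\Big(\frac25-|w_d|^2\Big)\,m_{gg},
\end{equation}
where $\theta$ is set by the free overall phase of $\hat f$.

We choose the unmeasured Majorana phase so that
$m_{gg}=\sum_im_i|\hat g^\dagger U_i|^2$. For inverted ordering this gives
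$m_{gg}\geq0.049$~eV. For normal ordering, put
$c=|\hat f^\dagger U_2|=|\hat g^\dagger U_3|$. The inequality
$\sqrt{1/5}=|\hat f_e|\leq0.548\,c+0.149\sqrt{1-c^2}$ implies $c^2>0.35$.
With $m_2=0.0087$~eV and $m_3=0.050$~eV, it follows that $m_{gg}>0.023$~eV.
For any Dirac phase, we therefore have
\begin{equation}\label{mCP}
m_{\rm CP}\gtrsim0.022~{\rm eV}\quad\mbox{(normal)},\qquad
m_{\rm CP}\gtrsim0.12~{\rm eV}\quad\mbox{(inverted)}.
\end{equation}

For $n_R=4$ and $hW=(f,g,u',u)$, the term $gg^T$ in~(\ref{mnu}) is replaced
by $gu'^T+u'g^T$. The data are fitted by the same $u$ and by
$u'=m_Nm_{gg}\,\hat g/(2v^2|g|)$. Now $|g|$ is free as well, so ${\cal I}$
can be held fixed while $m_N$, $u$ and $u'$ decrease.

\section{Transport Equations and Leptonic\\ Asymmetries}

\subsection{Departure from Equilibrium}

For $m_N\ll T$, the helicity of the $N_i$ acts as a lepton number. The two
helicities are described by density matrices $\rho(k)$ and $\bar\rho(k)$.
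Let $n_F$ be the Fermi distribution and $\chi=n_F(1-n_F)$. We denote the
density of $L_\alpha-B/3$ by $n_\alpha$, and set
$\mu_\alpha=(\mu_{L_\alpha}+\mu_\Phi)/T$. The transport equations
are~\cite{GL,ES,KST}
\begin{align}
\dot\rho&=-i[E,\rho]-\tfrac12\sum_\alpha\{\Gamma_\alpha,\rho-n_F\}
+\chi\sum_\alpha\mu_\alpha\Gamma_\alpha,\label{QKE1}\\
\dot n_\alpha+3Hn_\alpha&=\int_k\Tr\Big[\Gamma_\alpha(\rho-n_F-\chi\mu_\alpha)
-\Gamma^*_\alpha(\bar\rho-n_F+\chi\mu_\alpha)\Big].\label{QKE2}
\end{align}
Here $H$ is the Hubble rate, $\int_k=\int d^3k/(2\pi)^3$, and $\dot\rho$ is
taken at fixed comoving momentum. The equation for $\bar\rho$ follows from
$E\to E^*$, $\Gamma_\alpha\to\Gamma_\alpha^*$ and
$\mu_\alpha\to-\mu_\alpha$. The coefficients are
\begin{equation}
E=\frac{M^2+\Pi\,h^\dagger h}{2k},\qquad \Pi\simeq\frac{T^2}4+\phi^2,\qquad
(\Gamma_\alpha)_{ij}=\gamma_k\,h^*_{\alpha i}h_{\alpha j},
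\end{equation}
where $\phi(T)$ is the Higgs expectation value and $\gamma_k$ is a thermal
rate. The rates that violate the total lepton number are proportional to
$m_N^2$. We restore them in Appendix~B.

Chemical equilibrium of the SM~\cite{HaTu}, with mass corrections neglected,
gives
\begin{equation}\label{susc}
q_\alpha\equiv\frac{6n_\alpha}{T^3}=3\mu_\alpha-\frac{20}{99}\sum_\beta\mu_\beta,
\qquad q\equiv\sum_\alpha q_\alpha=\frac{79}{33}\sum_\alpha\mu_\alpha,\qquad
n_B=-\frac{28}{79}\,\frac{T^3}6\,q .
\end{equation}
We start from thermal equilibrium, $\rho=\bar\rho=n_F$ and $\mu_\alpha=0$,
at any temperature above the electroweak crossover. The conserved total
charge then vanishes at all times:
\begin{equation}\label{cons}
\sum_\alpha n_\alpha+\int_k\Tr(\rho-\bar\rho)=0 .
\end{equation}

The system is driven only by $\dot n_F$. Momenta redshift as $\dot k=-Hk$,
whereas entropy conservation gives $\dot T=-3c_s^2HT$, with
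$c_s^2=s/(T\,ds/dT)$. With $\omega^2=k^2+m_N^2$, we find
\begin{equation}\label{source}
\dot n_F=\chi\,\frac{\omega}{T}\,H\Big(\Theta-\frac{m_N^2}{\omega^2}\Big),
\qquad\Theta\equiv1-3c_s^2\simeq\frac13\frac{d\ln g_s}{d\ln T}.
\end{equation}
The second term is the usual source. The first is the effect discussed
in~\cite{SKMP,KMP}. We will see in Section~4.1 that it dominates by far in
our mass range, so we set $m_N=0$ in~(\ref{source}).

\subsection{Continuity Equation and Stationary Asymmetry}

We work in the chain basis and to first order in $\varepsilon$. Let $P$ be
the projector on the first site. Since $f^\dagger g=0$, we have
$h^\dagger h=|f|^2[P+{\cal O}(\varepsilon^2)]$. Both $E$ and
$\sum_\alpha\Gamma_\alpha$ are therefore real at this order. CP violation
enters only through
$\im(\Gamma_\alpha)_{12}=\gamma_k\,\im(f_\alpha^*g_\alpha)$.

Define $\rho^\pm=\frac12[(\rho-n_F)\pm(\bar\rho-n_F)]$ and
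$\bar\mu=\sum_\alpha p_\alpha\mu_\alpha$. The matrix $\rho^+$ is of zeroth
order in $\varepsilon$, while $\rho^-$ and $\mu_\alpha$ are of first order.
Equations~(\ref{QKE1}) and~(\ref{QKE2}) become
\begin{align}
\dot\rho^+&=-i[E,\rho^+]-\tfrac12\gamma_k|f|^2\{P,\rho^+\}-\dot n_F\,{\bf1},
\label{even}\\
\dot\rho^-&=-i[E,\rho^-]-\tfrac12\gamma_k|f|^2\{P,\rho^--\chi\bar\mu\,{\bf1}\},
\label{odd}\\
\dot n_\alpha+3Hn_\alpha&=2|f_\alpha|^2\int_k\gamma_k
\Big[\rho^-_{11}-\chi\mu_\alpha
+2\,\im\frac{g_\alpha}{f_\alpha}\;\im\rho^+_{12}\Big],\label{lep}
\end{align}
where $E=(AX+|f|^2\Pi P)/2k$ up to a multiple of the identity.

The CP-odd source in~(\ref{lep}) involves a single coherence,
$\im\rho^+_{12}$. This is also the current along the first link of the
chain. To see this, take the trace of~(\ref{even}) with ${\bf1}-P$. The
anticommutator drops out, and the commutator contributes
$i[E,\rho^+]_{11}=(A/k)\,\im\rho^+_{12}$. We obtain the continuity equation
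\begin{equation}\label{cont}
\im\rho^+_{12}=\frac kA\,\frac{d}{dt}
\Big[(n_R-1)\,n_F+\Tr\,({\bf1}-P)\rho^+\Big].
\end{equation}
It holds for any ratio of mass splitting, width and thermal mass. The reason
is that every singlet supplied to the other $n_R-1$ sites has to cross the
first link.

No eigenvector of the tridiagonal matrix $E$ has a vanishing first
component, so all modes of~(\ref{even}) are damped. For strong damping, the
system follows the stationary solution, in which the time derivatives of
$\rho^\pm$ and of the comoving charges are dropped~\cite{IS,GGK}. We compute
the corrections in Section~4. In this limit, (\ref{cont})
and~(\ref{source}) give
\begin{equation}
\im\rho^+_{12}=(n_R-1)\,\chi\,\frac{k^2\,\Theta H}{A\,T},
\end{equation}
and the unique solution of~(\ref{odd}) is $\rho^-=\chi\bar\mu\,{\bf1}$.
Equation~(\ref{lep}) then requires
\begin{equation}\label{sigma}
\mu_\alpha=\bar\mu+\sigma_\alpha,\qquad
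\sigma_\alpha=2(n_R-1)\,\im\frac{g_\alpha}{f_\alpha}\;
\frac{\overline{k^2}\,\Theta H}{A\,T},\qquad
\overline{k^2}=\frac{\int_k\gamma_k\chi\,k^2}{\int_k\gamma_k\chi}.
\end{equation}
These three conditions are consistent with the definition of $\bar\mu$,
since $\sum_\alpha p_\alpha\sigma_\alpha\propto\im f^\dagger g=0$.

It remains to determine $\bar\mu$. With $\sigma=\sum_\alpha\sigma_\alpha$
and $\int_k\chi=T^3/12$, the conservation law~(\ref{cons}) reads
$\frac{79}{33}(3\bar\mu+\sigma)+n_R\,\bar\mu=0$. Thus
$q=-n_R\bar\mu=79\,n_R\,\sigma/(237+33n_R)$, and the stationary BAU is
\begin{equation}\label{main}
\boxed{\;Y_B^{\rm st}=-\,\frac{28\,n_R(n_R-1)}{237+33\,n_R}\;
\frac{\overline{k^2}\,T^2H}{3\,s\,A}\;(1-3c_s^2)\;{\cal I}\;}
\end{equation}
For $n_R=3$ the first fraction equals $1/2$.

Equation~(\ref{main}) shows the resonant enhancement $1/A$, but contains no
factor $m_N^2/T^2$. The thermal mass and the normalization of $\gamma_k$
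have cancelled, and only the shape of $\gamma_k$ remains. One has
$\overline{k^2}=9\zeta(3)T^2/(2\ln2)=7.80\,T^2$ for $\gamma_k\propto1/k$,
and $\overline{k^2}=13.8\,T^2$ for constant $\gamma_k$. We use the smaller
value, which is also the one given by the momentum-averaged equations below.

\section{Boltzmann Equations across the\\ Electroweak Crossover}

\subsection{Out-of-Equilibrium Parameters}

The crossover takes place at $T_c=159.5$~GeV~\cite{DR}, and the sphalerons
decouple at $T_f=131.7$~GeV~\cite{DRT}. Between the two we use the
mean-field condensate $\phi^2=v^2(1-T^2/T_c^2)$. The corresponding pressure
is
\begin{equation}\label{press}
{\cal P}=c_4T^4+\frac{m_H^2T^2}{12}
+\frac{m_H^2v^2}{4}\Big(1-\frac{T^2}{T_c^2}\Big)^2+c_0,
\end{equation}
with constants $c_{0,4}$ and $m_H=125$~GeV. From $s=d{\cal P}/dT$ and
$g_s\simeq103$ we find
\begin{equation}\label{Theta}
T\frac{ds}{dT}-3s=m_H^2T\Big(\frac{2v^2}{T_c^2}-\frac13\Big),\qquad
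\Theta\simeq0.0134\,\Big(\frac{T_f}{T}\Big)^2 .
\end{equation}
Above $T_c$, only the term $m_H^2T^2/12$ and the running of the couplings
contribute, and $|\Theta|\lesssim0.002$.

The estimate~(\ref{Theta}) appears conservative. It lowers $g_s$ by 2.2
between $T_c$ and 100~GeV, whereas the tabulation in~\cite{Bors} falls by
about 3.5 between 280 and 100~GeV. Since $Y_B$ is linear in $\Theta$, a more
precise equation of state~\cite{LM,DR} can be substituted directly.

After integration over momenta, the ratio of the first to the second term
in~(\ref{source}) is
\begin{equation}\label{ratio}
\frac{7.80\,\Theta\,T^2}{m_N^2}\simeq\Big(\frac{43\GeV}{m_N}\Big)^2 .
\end{equation}
This is about 600 at $m_N=1.7$~GeV and 7000 at $m_N=0.5$~GeV.

From now on we set $n_R=3$. With $H(T_f)=2.40\times10^{-14}$~GeV and
$s=45.2\,T^3$, eq.~(\ref{main}) becomes
\begin{equation}\label{Ynum}
Y_B^{\rm st}(T_f)=-1.22\times10^{-15}\GeV^2\;\frac{\cal I}{A}.
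\end{equation}
We write the actual asymmetry as $Y_B(T_f)=\kappa\,Y_B^{\rm st}(T_f)$ and
proceed to calculate the efficiency $\kappa$.

Let $\langle\dots\rangle$ denote the momentum average with weight $\chi$,
and define
\begin{equation}
\Gamma=|f|^2\langle\gamma_k\rangle,\quad
a=A\Big\langle\frac1{2k}\Big\rangle,\quad
r=\frac{|f|^2\Pi}{A},\quad
K=\frac{\Gamma}{H},\quad
S=\Big\langle\frac kT\Big\rangle\frac{\Theta}{K}.
\end{equation}
Here $\langle k/T\rangle=3.29$ and $\langle T/k\rangle=0.421$. We use the
standard rate $\langle\gamma_k\rangle\simeq0.012\,T$~\cite{rates}. Since
$dK=\Gamma\,dt$, the wash-out factor $K\propto1/T$ can serve as the time
variable. Our reference point is
\begin{equation}\label{bench}
|f|=2\times10^{-6},\qquad A=10^{-7}\GeV^2 .
\end{equation}
It has $K_c=218$ at $T_c$ and $K_f=264$ at $T_f$. Over this interval $r$
grows from 0.25 to 0.56, and $\Gamma/a$ falls from 0.06 to 0.04.

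\subsection{Boltzmann Equations}

As in~\cite{KST,DGK}, we average over momenta. We set
$\rho^\pm=\chi\hat\rho^\pm$ with $k$-independent $\hat\rho^\pm$. For
$\Gamma\ll a$ these matrices are diagonal in the eigenbasis of $X+rP$, up to
terms of relative order $\Gamma/a$. We call their diagonal entries
$\delta_i$ and $\xi_i$, respectively. The only coherence that we need is
supplied by~(\ref{cont}).

Let $b_i$ be the squared first component of the $i$th normalized
eigenvector, so that $\sum_ib_i=1$, and put $\bar\xi=\sum_ib_i\xi_i$. With a
prime denoting $d/dK$, eqs.~(\ref{even})--(\ref{cont}) reduce to the BEs
\begin{align}
\delta_i'&=-b_i\delta_i-S,\qquad \xi_i'=b_i(\bar\mu-\xi_i),\qquad
q_\alpha'=p_\alpha(\sigma_\alpha-\mu_\alpha+\bar\xi),\label{BE1}\\
\sigma_\alpha&=\im\frac{g_\alpha}{f_\alpha}\;\frac\Gamma a\,
\Big[2S+\Big(\sum_i(1-b_i)\,\delta_i\Big)'\,\Big].\label{BE2}
\end{align}
Terms of higher order in $\varepsilon$ carry the same small factor
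$\Gamma/a$. Indeed, the eigenvectors of $E$ and $E^*$ are complex
conjugates, so the diagonal rates of the two helicities agree to all orders
in $\varepsilon$. The relative error of our expansion is thus
${\cal O}(\varepsilon)$.

The eigenvector of $X+rP$ with eigenvalue $\lambda$ is proportional to
$(1,\,\lambda-r,\,\lambda^2-r\lambda-1)$, and the squared norm of this
vector is $1/b_i$. Summing over the roots of
$\lambda^3-r\lambda^2-2\lambda+r=0$ gives
\begin{equation}\label{sumrule}
\sum_i\frac1{b_i}=10+4r^2,\qquad\mbox{and hence}\qquad b_i\geq\frac1{6+4r^2}.
\end{equation}
The inequality holds because any two of the $1/b_i$ add up to at least 4.

We first solve the BEs exactly for $r=0$, where
$b_i=(\frac14,\frac12,\frac14)$. Let $z$ be the Laplace variable conjugate
to $K$. By the first BE, the square bracket in~(\ref{BE2}) has the transform
$2\,G_1(z)S(z)$, where
\begin{equation}
G_1(z)=\sum_i\frac{1-b_i}2\,\frac{b_i}{z+b_i}
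=\frac{3/4}{1+4z}+\frac{1/4}{1+2z}.
\end{equation}
Put $\Sigma(z)=\sum_ib_i/(z+b_i)$. The second BE and the conservation law
give $q=-\sum_i\xi_i=-\Sigma\bar\mu$ and $\bar\xi=(1-z\Sigma)\bar\mu$.
Inverting~(\ref{susc}) gives $\mu_\alpha=q_\alpha/3+20q/711$. The third BE
now reads
\begin{equation}
q_\alpha=\frac{3(\sigma_\alpha-Fq)}{1+3z/p_\alpha},\qquad
F(z)=\frac{20}{711}+\frac1{\Sigma(z)}-z .
\end{equation}
We sum over flavours, using the fractions $(\frac15,\frac15,\frac35)$ and
$\sum_\alpha p_\alpha\sigma_\alpha=0$:
\begin{equation}\label{qz}
q=\frac{3\,\sigma}{(1+5z)(1+15z)+3(3+25z)F(z)}\equiv\frac{79}{112}\,G_2(z)\,\sigma .
\end{equation}
For $r=0$ we have $1/\Sigma-z=(1+3z)/(3+8z)$, so that
\begin{equation}
G_2(z)=\frac{1008\,(3+8z)}{3024+42270z+148570z^2+142200z^3}
=\Big(1+\frac{8z}3\Big)\prod_{j=1}^3\frac{\lambda_j}{z+\lambda_j},
\end{equation}
with $\lambda_{1,2,3}=0.1088,\ 0.3143,\ 0.6217$.

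Both $G_1$ and $G_2$ are Laplace transforms of probability distributions.
For $G_2$ this follows from $\lambda_2<3/8$: the factor
$(1+8z/3)\lambda_2/(z+\lambda_2)$ is then a convex combination of 1 and
$\lambda_2/(z+\lambda_2)$. Let $x_1$ and $x_2$ be independent delays with
these distributions. Their means are $\bar x_1=3.5$ and $\bar x_2=11.3$.
Their sum is an exponential delay of rate $\lambda_1$ plus an independent
remainder $x_r\geq0$. Writing ${\sf E}$ for the average over delays, we have
\begin{equation}\label{tail}
{\rm Prob}(x_1+x_2>x)\leq e^{-\lambda_1x}\,{\sf E}\,e^{\lambda_1x_r}
=\frac{G_1(-\lambda_1)\,(1-8\lambda_1/3)\,e^{-\lambda_1x}}
{(1-\lambda_1/\lambda_2)(1-\lambda_1/\lambda_3)}
<2.2\,e^{-\lambda_1x}.
\end{equation}

Define $C\propto\Gamma/a$ by $Y_B^{\rm st}=CS$. For an arbitrary equation of
state, the solution of the BEs is the retarded average
\begin{equation}\label{sol}
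Y_B(K)={\sf E}\,\big[\,C(K-x_2)\,S(K-x_1-x_2)\,\big],
\end{equation}
with $S=0$ before the initial time. Below $T_c$ we have $S\propto K$ and
$C\propto K^{-2}$. For $x_1+x_2<K_f-K_c=46$, the bracket in~(\ref{sol}),
divided by $Y_B^{\rm st}(T_f)$, therefore satisfies
\begin{equation}
1-\frac{x_1}{K_c}\;\leq\;\frac{K_f\,(K_f-x_1-x_2)}{(K_f-x_2)^2}\;\leq\;
1+\frac{x_2}{K_c}.
\end{equation}
By~(\ref{tail}), longer delays have a total weight below 0.015. They sample
the symmetric phase, where $\Theta$ is small, and contribute about 0.005 or
less to $|\kappa|$. Altogether,
\begin{equation}\label{kappa}
0.96\leq\kappa\leq1.06\qquad(r=0).
\end{equation}

We now restore the thermal mass. It does not affect $Y_B^{\rm st}$, and so
can only change the delays. By~(\ref{sumrule}), all $b_i$ stay above
$\lambda_1$ for $r\leq0.56$, so no slower mode appears (see also
Appendix~A). To first order in derivatives, $\delta_i=-S/b_i$ and
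$\xi_i=\bar\mu-\bar\mu'/b_i$. The sum in~(\ref{BE2}) is then $-(7+4r^2)S$,
and $F=\frac{257}{711}+\frac19(1+4r^2)z$ in~(\ref{qz}). For an arbitrary
slowly varying $r(K)$, this gives
\begin{equation}\label{adiab}
\kappa\simeq1-\frac1S\Big[\Big(\frac72+2r^2\Big)S\Big]'
-\big(11.3+0.94\,r^2\big)\big(\ln |Y_B^{\rm st}|\big)' .
\end{equation}
At the point~(\ref{bench}), $r=0.56$ and $r'=0.0049$, so that
$\kappa\simeq1.02$. Setting $r=0$ would give 1.03. The thermal mass is thus
a per-cent effect.

The BEs cease to apply at early times, where $\Gamma/a$ is not small.
Appendix~A shows that sources at $T>316$~GeV, where $r>1$, change the final
asymmetry by about 1\% at most.

The efficiency is also insensitive to the other inputs. For
$\langle\gamma_k\rangle=0.008\,T$, the steps leading to~(\ref{kappa}) give
$\kappa\gtrsim0.87$. If baryon number is frozen already at 140~GeV, where it
first departs from equilibrium~\cite{EST}, they give
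$Y_B\gtrsim0.93\,Y_B^{\rm st}(T_f)$.

\subsection{Examples}

Combining~(\ref{Ival}) and~(\ref{Ynum}), we obtain for three heavy neutrinos
\begin{equation}\label{final}
Y_B(T_f)=-1.16\times10^{-10}\,\kappa\sin\theta\;
\frac{2\times10^{-6}}{|f|}\;\frac{10^{-7}\GeV^2}{A}\,
\Big(\frac{m_N}{0.5\GeV}\;\frac{m_{\rm CP}}{0.022~{\rm eV}}\Big)^{1/2}.
\end{equation}
Consider the point~(\ref{bench}) with $m_N=0.5$~GeV. Neighbouring masses
differ by 140~eV, and $\varepsilon<0.015$. Even for the least favourable
neutrino parameters in~(\ref{mCP}), the choice $\sin\theta=-1$ gives
\begin{equation}
Y_B(T_f)\simeq1.2\times10^{-10}.
\end{equation}
The lepton-number-violating reactions of Appendix~B increase this value
somewhat. Throughout the crossover, the heavy neutrinos stay within about
$10^{-3}$ of equilibrium.

For normal ordering, the mixings $U_\alpha^2=v^2|f_\alpha|^2/m_N^2$, summed
over the heavy states, are
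\begin{equation}\label{mix}
U_e^2=U_\mu^2\simeq1.0\times10^{-7},\qquad U_\tau^2\simeq2.9\times10^{-7}.
\end{equation}
Production in kaon decays is closed at this mass. The beam-dump limits on
$U_e^2$ and $U_\mu^2$ lie at several times $10^{-7}$ or above, and those on
$U_\tau^2$ are weaker~\cite{BEBC,review}. The values~(\ref{mix}) are below
them. For inverted ordering, $U_e^2$ and $U_\tau^2$ are interchanged, which
brings the point closer to exclusion. The published limits assume mixing
with a single flavour, and we have not recast them.

The late decays of the $N_i$ release entropy~\cite{GLDM}, which we now
estimate. By~(\ref{W3}), the three mass eigenstates have total mixings
$U_i^2=(\frac14,\frac12,\frac14)\times4.8\times10^{-7}$. The modes
$\pi^0\nu$ and $\pi^\pm\ell^\mp$ alone give widths of at least
$8\times10^{-15}\,U_i^2$~GeV~\cite{Bond}. The lifetimes are therefore below
$7\times10^{-4}$~s, well within the nucleosynthesis limit of about
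0.02~s~\cite{BBN}. They correspond to temperatures $T_i\gtrsim32$, 45 and
32~MeV. Each state freezes out with a yield $Y_i\lesssim0.006$, the largest
equilibrium yield at this mass. Averaging $m_N/T$ over the decay time, with
$T\propto t^{-1/2}$, gives
\begin{equation}
\frac{\Delta s}{s}\simeq\frac{\sqrt\pi}2\sum_i\frac{m_NY_i}{T_i}\lesssim0.25 .
\end{equation}
The present-day asymmetry is then about $9\times10^{-11}$ or more, which is
enough for~(\ref{obs}).

There is room to absorb the uncertainty of the inputs. Lowering $A$ to
$6\times10^{-8}\GeV^2$ keeps $r<1$ during the crossover and
raises~(\ref{final}) by a factor 1.7. Inverted ordering gives a further
factor 2.3. Any excess can be removed by changing $\theta$, which leaves the
light-neutrino parameters and the mixings~(\ref{mix}) unchanged.

Finally, we consider smaller masses at fixed $|f|$ and $A$. For $n_R=3$,
eq.~(\ref{final}) falls only as $m_N^{1/2}$, and this factor comes from the
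seesaw relation~(\ref{fit}). With the usual source, the same model would
give $m_N^{5/2}$.

For $n_R=4$ we may also hold $g$ fixed. The mass $m_N$ then
enters~(\ref{QKE1}) and~(\ref{QKE2}) only through the columns
$u,u'\propto m_N$. Hence $Y_B(T_f)$ approaches a constant at small $m_N$.
Its stationary value is (\ref{Ynum}) multiplied by $672/369\simeq1.8$, or
$2\times10^{-10}$ for the values of ${\cal I}$ and $A$ used above. This holds
as long as $A\ll m_N^2$ and $U_\alpha^2\ll1$, that is, down to about 10~MeV.
Below the kaon mass, however, these particular couplings are excluded by
direct searches, and eventually by nucleosynthesis.

\section{Conclusions}

We have shown that resonant leptogenesis from thermal initial conditions
need not be suppressed by $m_N^2/T^2$. For heavy neutrinos lighter than
about 40~GeV, the dominant departure from equilibrium at the electroweak
crossover comes from the SM equation of state. Flavour effects can convert
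it into a baryon asymmetry without any mass insertion. In the
models~(\ref{chain}), a continuity equation fixes the CP-violating source
and leads to the closed formula~(\ref{main}).

Three heavy neutrinos of mass 0.5~GeV reproduce the BAU and the oscillation
data in this way. This mass is a factor 1000 below that of~\cite{PU}, and
more than a factor 3 below the lowest value found since~\cite{DGK}. With
four heavy neutrinos, the generation of the asymmetry gives no lower limit
in the mass range allowed by experiment. The predicted mixings are within
reach of the next generation of beam-dump experiments~\cite{review}.

The normalization of our result is limited by the mean-field equation of
state and by the momentum dependence of the thermal rate. The entropy
release and the lepton-number-violating correction are estimates. We have
not attempted to map the full parameter space. In view of~(\ref{ratio}), the
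existing maps for thermal initial conditions should be recomputed below
about 40~GeV.

\appendix

\section{Memory of early times}

The transport equations are linear. An early source, or a non-thermal
initial abundance, is therefore a superposition of displacements
$\hat\rho^+=\delta_0{\bf1}$ that subsequently evolve with $S=0$. We bound
the asymmetry left by one such displacement.

The two flavours with $p_\alpha=1/5$ enter symmetrically, so we may average
over them without changing $Y_B$. Then
$\sigma_\alpha=(\frac34,\frac34,-\frac12)\,\sigma$, with
$\sigma=2{\cal I}\,\im\hat\rho^+_{12}$, and
$\sum_\alpha p_\alpha\sigma_\alpha^2=\frac38\sigma^2$. Define
\begin{equation}
Q=\sum_\alpha\mu_\alpha q_\alpha+\Tr(\hat\rho^-)^2,\qquad
V=Q+\tfrac38\,{\cal I}^2\,\Tr(\hat\rho^+)^2 .
\end{equation}
For any $r$ and $\Gamma/a$, the momentum averages of
(\ref{even})--(\ref{lep}) imply
\begin{align}
Q'&=-2\sum_\alpha p_\alpha y_\alpha^2-2\sum_{j>1}|\hat\rho^-_{1j}|^2
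+2\sum_\alpha p_\alpha\sigma_\alpha y_\alpha
\leq\tfrac34\,{\cal I}^2(\im\hat\rho^+_{12})^2,\label{Qp}\\
\big[\Tr(\hat\rho^+)^2\big]'&=-2\sum_j|\hat\rho^+_{1j}|^2,
\end{align}
where $y_\alpha=\mu_\alpha-\hat\rho^-_{11}$. Hence $V$ never increases.

At the point~(\ref{bench}), $r\leq1$ from $T=316$~GeV, or $K_1=110$, down to
$T_f$. In this period the BEs apply, and $b_i\geq1/10$ by~(\ref{sumrule}).
Up to the term in $\sigma_\alpha$, which is now of relative order
$\Gamma/a$, eq.~(\ref{Qp}) reads $Q'=-2D$, with
\begin{equation}
D=\tfrac25y_1^2+\tfrac35y_2^2+\sum_ib_i(\xi_i-\bar\xi)^2 .
\end{equation}
Here $y_1$ refers to the two weaker flavours and $y_2$ to the flavour $d$.

Since the total charge vanishes, a common shift of all $\mu_\alpha$ and
$\xi_i$ cannot decrease $Q$. We subtract $\bar\xi+(6y_1+3y_2)/19$ from each,
drop the negative term in~(\ref{susc}), and use $1\leq10\,b_i$. This gives
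\begin{equation}
Q\leq6y_1^2+3y_2^2-\frac{(6y_1+3y_2)^2}{19}
+10\sum_ib_i(\xi_i-\bar\xi)^2\leq11\,D .
\end{equation}
The last step holds because the difference of the two quadratic forms in
$y_{1,2}$ is $(28y_1^2+180y_1y_2+387y_2^2)/95\geq0$. The $\delta_i$ decay at
rates $b_i\geq1/10$. Thus $V'\leq-\frac2{11}V$, up to relative corrections of
order $\Gamma/a$.

The Cauchy--Schwarz inequality and~(\ref{susc}) give
$Q\geq\frac13(\frac{33}{79}+1)\,q^2$, so that
$|Y_B|\leq1.9\times10^{-3}\sqrt V$. Initially
$V=\frac98{\cal I}^2\delta_0^2$. For the value $|{\cal I}|=0.0095$ of
Section~4.3, a displacement before $K_1$ therefore leaves
\begin{equation}\label{memory}
|\Delta Y_B|\lesssim1.9\times10^{-5}\,e^{-(K_f-K_1)/11}\,|\delta_0|
\simeq2\times10^{-11}\,|\delta_0| .
\end{equation}
For thermal initial conditions, the total displacement is
$\int|S|\,dK\simeq1.1\int|d\ln g_s|\lesssim0.05$. Its effect is at most
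about $10^{-12}$.

\section{Lepton-number-violating collision terms}

A Majorana mass insertion allows each helicity to react like the opposite
one, with a rate $\gamma^-_k\propto m_N^2$~\cite{GL,ES}. In the chain basis
the new rate matrices are $(\gamma_k^-/\gamma_k)\,R\Gamma_\alpha^*R$. They
enter~(\ref{QKE1}) and~(\ref{QKE2}) with the signs of $\mu_\alpha$ and
$n_\alpha$ reversed. Their sum, $\gamma^-_k|f|^2RPR$, is real to first order
in $\varepsilon$. It thus provides no CP-odd source for the total charge
$\Lambda=q+\Tr\hat\rho^-$, which obeys
\begin{equation}
\dot\Lambda=-2\Gamma^-(\hat\rho^-_{33}+\bar\mu)\simeq-4\Gamma^-\bar\mu,
\qquad\Gamma^-=|f|^2\langle\gamma_k^-\rangle .
\end{equation}
For $\Gamma^-\ll\Gamma/11$, all other modes remain stationary. Then
$\Lambda=\frac{112}{11}\bar\mu+\frac{79}{33}\sigma$ and
$q=\frac{79}{112}(\sigma+\Lambda)$. Integration gives
\begin{equation}\label{LNV}
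Y_B(t)=Y_B^{\rm st}(t)+\frac{79}{84}\int^t\!dt'\;\Gamma^-(t')\,
Y_B^{\rm st}(t')\,\exp\Big(-\frac{11}{28}\int_{t'}^t\Gamma^-dt''\Big).
\end{equation}
The kernel is positive, so the contribution from $T<T_c$ enhances the
asymmetry.

The size of this correction can be estimated as follows. In the broken
phase, mixing with the active neutrinos gives
$\gamma^-_k\lesssim\phi^2m_N^2/(k^2\Gamma_\nu)$, where the active width
$\Gamma_\nu$ is a few per cent of $T$~\cite{GL16,ES}. For $m_N=0.5$~GeV this
means $\Gamma^-/\Gamma\lesssim10^{-2}$, and an enhancement of at most about
20\%.

In the symmetric phase, $\Gamma^-/\Gamma=c_-m_N^2/T^2$, with $c_-$ of order
a few~\cite{HLRS}. The product $C\,\Gamma^-/\Gamma$ is then constant.
By~(\ref{LNV}), an early displacement $\delta_0$ changes the final asymmetry
by the fraction
\begin{equation}
-\frac{79}{84}\,c_-\frac{m_N^2}{T_f^2}\,\frac{\delta_0}{S(T_f)}
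\simeq-0.08\,c_-\,\delta_0\,\Big(\frac{m_N}{0.5\GeV}\Big)^2 .
\end{equation}
This is about 1\% for thermal initial conditions. For a vanishing initial
abundance, $\delta_0\simeq-1$, and the estimate is an increase of some 30\%.
Together with~(\ref{memory}), this indicates that the mechanism depends only
weakly on the initial abundance.

\end{document}
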